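\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumitem}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\OM}{\overline M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the onset of pattern formation in thin ferromagnetic
films with perpendicular anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give an elementary proof of the theorem of Brietzke and Kn\"upfer on the
  onset of domain formation in ultrathin convex ferromagnetic films of critical
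  size. The three-dimensional energy is reduced to a planar one by an identity
  for the Helmholtz projection, in which the error is controlled by the leading
  nonlocal term itself. No Fourier analysis and no cut-off at the edge of the
  film are needed. The argument improves the constants of the theorem and also
  gives a BV bound and compactness.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main result}

In a ferromagnetic film that is only a few atoms thick, the magnetization often
prefers to point out of the plane. A small sample is then magnetized almost
uniformly, whereas a large one lowers its magnetostatic energy by splitting into
stripes or bubbles of opposite orientation \cite{HS}. The size at which this
happens is exponentially large in the inverse thickness \cite{KG}. This was
proved for periodic films by Kn\"upfer, Muratov and Nolte \cite{KMN}, and finite
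films of critical size were treated by Brietzke and Kn\"upfer \cite{BK}. The
purpose of this paper is to give a simpler, self-contained proof of the main
theorem of \cite{BK}.

\medskip

Let the film occupy $\tilde\Omega_t=\tilde\Omega\times(0,t)$. A magnetization
$M=(M',M_3)$ has unit length in the film and vanishes outside. Its energy,
relative to that of the uniform state, is
\[
  \mathcal E[M]=\int_{\tilde\Omega_t}\big(d^2|\nabla M|^2+Q|M'|^2\big)
  +\int_{\R^3}|PM|^2-\int_{\R^3}|P(e_3\chi_{\tilde\Omega_t})|^2 .
\]
Here $P$ is the orthogonal projection of $L^2(\R^3;\R^3)$ onto gradient fields,
so that $-PM$ is the stray field, and $d$ is the exchange length. As in
\cite{BK}, the quality factor $Q>1$ is fixed. The small parameter and the
expected domain width are
\[
  \eps:=e^{-\frac{2\pi d}{t}\sqrt{Q-1}},\qquad s:=\frac{d}{\eps\sqrt{Q-1}} .
\]
We write $\tilde\Omega=s\Omega$ and $\Omega_1:=\Omega\times(0,1)$, and let $\cA$
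be the class of maps in $H^1(\Omega_1;\mathbb S^2)$, extended by zero. For
$M\in\cA$, the rescaled energy and the average across the film are
\[
  E_\eps[M]:=\frac{\pi}{st^2}\,
  \mathcal E\Big[M\Big(\frac{\cdot}{s},\frac{\cdot}{t}\Big)\Big],
  \qquad \OM(x):=\int_0^1M(x,x_3)\,dx_3 .
\]
The main result is the following.

\begin{theorem}[Onset of domain formation]\label{thm-onset}
  Let $\Omega\subset\R^2$ be bounded, open and convex.
  \begin{enumerate}
  \item (Small domains) If $\eps<1/e$ and
    $\diam\Omega<\frac{8}{\pi e}\big(1-\frac1{2|\ln\eps|}\big)$, then
    \[
      \inf_{M\in\cA,\ M=\OM}E_\eps[M]=0,
    \]
    and the infimum is attained exactly at $M=\pm e_3\chi_{\Omega_1}$.
  \item (Large domains) There are universal constants $c,R>0$ and there is
    $\eps_0>0$ such that, with
    $\Omega^{(R)}:=\{x\in\Omega:\dist(x,\Omega^c)\ge R\}$,
    \[
      -\frac{\pi^2e}{4}|\Omega|\ \le\ \inf_{M\in\cA}E_\eps[M]\ \le\
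      -c\,|\Omega^{(R)}|\qquad\text{for }0<\eps<\eps_0 .
    \]
    One can take $|\ln\eps_0|=C(1+|\partial\Omega|/|\Omega|)$, where $C$ depends
    only on $Q$.
  \end{enumerate}
\end{theorem}

This is \cite[Theorem 1.1]{BK}, with a larger threshold in (i) than the value
$\frac\pi{2e}(1-\frac2{|\ln\eps|})$ stated there. If $\Omega$ contains a disc of
radius $\rho$, the divergence theorem gives $|\partial\Omega|\le2|\Omega|/\rho$.
Hence a single $\eps_0$ serves for all domains with $\Omega^{(R)}\neq\emptyset$.
In \cite{BK} the constant $\eps_0$ is called universal. It cannot, however, be
chosen independently of $\Omega$ among \emph{all} convex sets, because the lower
bound fails for discs of radius $t/s$ (Remark~\ref{rem-flower}).

\medskip

We obtain the lower bound from an estimate for the total length of the domain
walls, measured by $X[M]:=\int_\Omega|\nabla\OM_3|\,dx$.

\begin{theorem}[BV bounds and compactness]\label{thm-bv}
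  Let $\Omega$ and $\eps_0$ be as in Theorem~\ref{thm-onset} and let
  $\eps<\eps_0$.
  \begin{enumerate}
  \item (BV estimate) For all $M\in\cA$, with $C$ depending only on $Q$,
    \begin{equation}\label{bv}
      X[M]\,\ln\frac{X[M]}{10|\Omega|}\ \le\
      E_\eps[M]+\frac{C(|\Omega|+|\partial\Omega|)}{|\ln\eps|}.
    \end{equation}
  \item (Low energy states) For $\alpha>0$ there is $c_\alpha>0$ such that
    $E_\eps[M]<-\alpha|\Omega|$ implies
    $c_\alpha|\Omega|\le X[M]\le10|\Omega|$, provided $\eps$ is small in terms
    of $\alpha$, $Q$ and $|\partial\Omega|/|\Omega|$.
  \item (Compactness) If $M_\eps\in\cA$ and
    $\limsup_{\eps\to0}E_\eps[M_\eps]<\infty$, then a subsequence converges in
    $L^1(\Omega_1)$ to some $m\in BV(\Omega;\{\pm e_3\})$.
  \end{enumerate}
\end{theorem}

This is the counterpart of \cite[Theorem 1.2]{BK}. Parts (i) and (ii) differ
from the statements printed there, which need correction; see
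Remark~\ref{rem-bv}.

\medskip

The main simplification is in the passage from three dimensions to two. In
\cite{BK}, following \cite{KMN}, the magnetization is cut off near the edge, the
stray field is computed with Fourier multipliers, and two kernels are evaluated.
We use instead that, for $v=\OM_3e_3$, the leading nonlocal term is exactly the
squared distance of $v$ from the gradient fields. The same distance bounds the
interaction of $v$ with $M-\OM$. One application of the Cauchy--Schwarz
inequality therefore performs the reduction, at the price of a factor
$1+O(|\ln\eps|^{-2})$ in front of the nonlocal term. The edge contributes only
$O(|\partial\Omega|/|\ln\eps|)$, compared with $O(|\partial\Omega|)$ in
\cite[Proposition 3.3]{BK}, and can be absorbed.

For the planar energy we keep the interpolation inequality of \cite{KMN,BK},
which has a precursor in \cite{DKO}, and include its short proof. A single
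weighted Young inequality then gives all the constants. For the upper bound we
use disjoint circular bubbles, as in \cite{BK}. Their nonlocal energy is read off
from the area in which a disc differs from its translate. This replaces the
tubular coordinates and the nonlocal estimates for a special wall profile.

\medskip

Other comparisons between a magnetization and its average across the film can be
found in \cite{KS,Mu}, and edge effects in planar models are studied in
\cite{DMS}. Bounding the stray field energy from below with a trial potential,
which is implicit in our reduction, is classical; see \cite{DMRS}. Sharp
interface versions of the planar energy are analysed in \cite{MS,KSh}, and the
comparison of a set with its translates is a standard tool for such energies.

\medskip

\textbf{Structure of paper:} Section~\ref{sec-red} contains the reduction.
Section~\ref{sec-low} proves Theorem~\ref{thm-onset}(i), the lower bound in
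Theorem~\ref{thm-onset}(ii), and Theorem~\ref{thm-bv}. The upper bound is
Proposition~\ref{prp-up} in Section~\ref{sec-up}.

\medskip

\textbf{Notation:} We set $L:=|\ln\eps|$ and $q:=Q-1$. The letter $C$ denotes
constants depending only on $Q$, while $C_0$ denotes universal constants. Both
may change from line to line. Points of $\R^3$ are written $(x,x_3)$, $\nabla'$
is the gradient in $x$, and $B_r(x)$ is an open disc, with $B_r:=B_r(0)$. We use
$0\ln0=0$. Numbered statements of \cite{BK} refer to the arXiv version.

\section{Dimensional reduction}\label{sec-red}

We restore the true aspect ratio $\omega:=t/s=2\pi q\eps/L$ and identify
$M\in\cA$ with the map $M(x,x_3/\omega)$ on $T:=\Omega\times(0,\omega)$.
Functions on $\Omega$ are regarded as functions on $T$ that do not depend on
$x_3$, and everything is extended by zero. Let
\[
  \|V\|^2:=\frac{\pi}{\omega^2}\int_{\R^3}|V|^2,
\]
with scalar product $\langle\cdot,\cdot\rangle$, and let $M_0:=e_3\chi_T$. Since
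$d^2/s^2=q\eps^2$, we have
\begin{equation}\label{E}
  E_\eps[M]=q\eps^2\|\nabla M\|^2+Q\|M'\|^2+\|PM\|^2-\|PM_0\|^2,
\end{equation}
where $\nabla M$ is taken in $T$. We shall compare $E_\eps$ with the local and
nonlocal energies
\begin{gather*}
  I[M]:=\frac\eps2A+\frac1{2\eps}K,\qquad\text{where}\quad
  A:=\frac1\omega\int_T|\nabla'M|^2,\quad K:=\frac1\omega\int_T|M'|^2,\\
  N[u]:=\frac18\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^3}\,dx\,dy .
\end{gather*}
Note that $q\eps^2\|\nabla'M\|^2+q\|M'\|^2=L\,I[M]$. The only kernel we need is
\[
  k(h):=\frac2{\omega^2}\Big(\frac1{|h|}-\frac1{\sqrt{|h|^2+\omega^2}}\Big)
  =\frac2{\omega^2}\int_0^\omega\frac{\tau\,d\tau}{(|h|^2+\tau^2)^{3/2}},
  \qquad h\in\R^2 .
\]
The second expression shows that
\begin{equation}\label{k}
  (|h|^2+\omega^2)^{-3/2}\le k(h)\le|h|^{-3},\qquad
  \int_{\R^2}k=\frac{4\pi}\omega .
\end{equation}

\begin{lemma}[Stray field of a planar configuration]\label{lem-stray}
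  Let $u:\Omega\to[-1,1]$ be measurable and $v:=ue_3$. Then
  $\langle Pv,m'\rangle=0$ for every horizontal field $m'\in L^2(\Omega;\R^2)$,
  and
  \begin{equation}\label{W}
    W[u]:=\|v-Pv\|^2=\|v\|^2-\|Pv\|^2
    =\frac18\iint_{\R^2\times\R^2}k(x-y)(u(x)-u(y))^2 .
  \end{equation}
  In particular, writing $W[1]$ for $W[\chi_\Omega]$,
  \begin{equation}\label{split}
    \begin{aligned}
      W[u]-W[1]&=\frac18\iint_{\Omega\times\Omega}k(x-y)(u(x)-u(y))^2\\
      &\quad-\frac14\iint_{\Omega\times\Omega^c}k(x-y)(1-u(x)^2)\ \le\ N[u].
    \end{aligned}
  \end{equation}
  Moreover, $W[1]\le CL(|\Omega|+|\partial\Omega|)$ if $L\ge1$ and $\omega\le1$.
\end{lemma}

\begin{proof}
  Reflection of vector fields in the plane $\{x_3=\omega/2\}$ is an isometry that
  commutes with $P$, fixes $m'$ and reverses $v$. Hence
  $\langle Pv,m'\rangle=0$.

  The charge $\operatorname{div}v$ has surface density $u$ on the bottom face of
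  $T$ and $-u$ on the top face. Its Coulomb energy is
  $\int|Pv|^2=\frac{\omega^2}{4\pi}\iint k(x-y)u(x)u(y)$. Together with
  \eqref{k}, this gives
  \[
    \|Pv\|^2=\frac14\iint k(x-y)u(x)u(y),\qquad
    \|v\|^2=\frac14\iint k(x-y)u(x)^2 .
  \]
  Subtracting yields \eqref{W}, and \eqref{split} follows since $u=0$ outside
  $\Omega$.

  Finally, $W[1]=\frac14\int k(h)\,|\Omega\setminus(\Omega-h)|\,dh$. The area in
  the integrand is at most $|h||\partial\Omega|$, which we use for $|h|<1$, and
  at most $|\Omega|$. By \eqref{k},
  \[
    \int_{|h|<1}|h|\,k(h)\,dh\le4\pi+2\pi|\ln\omega|\le CL,\qquad
    \int_{|h|>1}k(h)\,dh\le2\pi .\qedhere
  \]
\end{proof}

\begin{theorem}[Reduction of the energy]\label{thm-red}
  Let $M\in\cA$, $u:=\OM_3$ and $U:=M-\OM$. If $U=0$, then
  \begin{equation}\label{flat}
    E_\eps[M]=L\,I[M]+\|PM'\|^2-\big(W[u]-W[1]\big)\ \ge\ L\,I[M]-N[u].
  \end{equation}
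  In general, if $\eta:=8q/L^2\le\frac12$, then
  \begin{equation}\label{red}
    E_\eps[M]\ \ge\ L\,I[M]-(1+\eta)N[u]-\eta W[1]+\|U\|^2 .
  \end{equation}
\end{theorem}

\begin{proof}
  Let $v:=ue_3$, so that $M-v=\OM'+U$. We have $\langle Pv,\OM'\rangle=0$ by
  Lemma~\ref{lem-stray}, and $\langle v,U\rangle=0$ since $U$ has zero average in
  $x_3$. Therefore
  \[
    \|PM\|^2=\|v\|^2-W[u]+2\langle Pv-v,U\rangle+\|P(M-v)\|^2 .
  \]
  On the other hand, $|M|=|M_0|$ gives
  \[
    \|PM_0\|^2=\|M\|^2-W[1]=\|M'\|^2+\|v\|^2+\|U_3\|^2-W[1].
  \]
  Inserting both formulas into \eqref{E}, we obtain the identity
  \begin{align*}
    E_\eps[M]&=L\,I[M]+\|P(M-v)\|^2-\big(W[u]-W[1]\big)\\
    &\quad+q\eps^2\|\partial_3M\|^2-\|U_3\|^2+2\langle Pv-v,U\rangle .
  \end{align*}
  If $U=0$, the second line vanishes and \eqref{flat} follows from \eqref{split}.
  In general, the Poincar\'e inequality on $(0,\omega)$ and the Cauchy--Schwarz
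  inequality give
  \[
    q\eps^2\|\partial_3M\|^2\ge\frac{q\eps^2\pi^2}{\omega^2}\|U\|^2
    =\frac2\eta\|U\|^2,\qquad
    2|\langle Pv-v,U\rangle|\le\eta W[u]+\frac1\eta\|U\|^2 .
  \]
  So the second line is at least $\|U\|^2-\eta W[u]$. Now \eqref{red} follows
  from $W[u]\le N[u]+W[1]$.
\end{proof}

\section{Lower bound and compactness}\label{sec-low}

It remains to bound $N$ by $I$. The first step is the interpolation inequality
of \cite{KMN}, in the form for convex sets used in \cite[Lemma 3.1]{BK}. We do
not require the two radii to be ordered.

\begin{lemma}[Interpolation inequality]\label{lem-int}
  Let $u\in H^1(\Omega)$ with $|u|\le1$, and put $X:=\int_\Omega|\nabla u|$ and
  $Y:=\int_\Omega|\nabla u|^2$. For all $r,\sigma>0$,
  \[
    N[u]\ \le\ \frac\pi8\,rY+X\ln\frac\sigma r+\frac{\pi|\Omega|}\sigma .
  \]
  The last term can be omitted if $\sigma\ge\max\{r,\diam\Omega\}$.
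\end{lemma}

\begin{proof}
  In polar coordinates, $N[u]=\frac18\int_0^\infty S(\rho)\rho^{-2}\,d\rho$ with
  \[
    S(\rho):=\int_{\mathbb S^1}\int_{\Omega\cap(\Omega-\rho\nu)}
    (u(x+\rho\nu)-u(x))^2\,dx\,d\nu .
  \]
  Since $\Omega$ is convex, integration along segments gives, for $p=1,2$,
  \[
    \int_{\Omega\cap(\Omega-h)}|u(x+h)-u(x)|^p\,dx\le\int_\Omega|\nabla u\cdot h|^p .
  \]
  Using also $|u(x+h)-u(x)|\le2$, $\int_0^{2\pi}\cos^2=\pi$ and
  $\int_0^{2\pi}|\cos|=4$, we see that $S$ is bounded by each of
  \[
    S_1:=\pi\rho^2Y,\qquad S_2:=8\rho X,\qquad S_3:=8\pi|\Omega| .
  \]
  If $r\le\sigma$, use these bounds on $(0,r)$, $(r,\sigma)$ and
  $(\sigma,\infty)$ respectively, and note that $S=0$ for $\rho\ge\diam\Omega$.

  If $\sigma<r$, observe that $X^2\le|\Omega|Y$ implies $S_2^2\le S_1S_3$. Thus
  $S_2\le\max\{S_1,S_3\}$ and $S\le\min\{S_1,S_3\}\le S_1-S_2+S_3$. Using this on
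  $(\sigma,r)$, with $S_1$ on $(0,\sigma)$ and $S_3$ on $(r,\infty)$, gives the
  same result.
\end{proof}

\begin{proposition}[Lower bound]\label{prp-low}
  Let $M\in\cA$, $u:=\OM_3$ and $X:=X[M]$. For $\Lambda>1$ put
  \[
    r:=\frac{8\eps}\pi\Big(1-\frac1{2\Lambda}\Big),\qquad\ell:=re^{\Lambda-1}.
  \]
  Then, for all $\sigma>0$,
  \[
    \Lambda I[M]-N[u]\ \ge\ X\ln\frac\ell\sigma-\frac{\pi|\Omega|}\sigma .
  \]
  The last term can be omitted if $\sigma\ge\max\{r,\diam\Omega\}$.
\end{proposition}

\begin{proof}
  Differentiating $|M|^2=1$ gives
  $M_3^2|\nabla'M_3|^2\le|M'|^2|\nabla'M'|^2$. Adding $|M'|^2|\nabla'M_3|^2$ to
  both sides, we find $|\nabla'M_3|\le|M'||\nabla'M|$. Hence $X\le\sqrt{AK}$.
  Also $Y\le A$ by Jensen's inequality. By the choice of $r$ and Young's
  inequality,
  \[
    \Lambda I[M]-\frac\pi8\,rY\ \ge\
    \frac{(\Lambda-1)^2}{\Lambda}\,\frac{\eps A}2+\Lambda\,\frac K{2\eps}
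    \ \ge\ (\Lambda-1)\sqrt{AK}\ \ge\ X\ln\frac\ell r .
  \]
  Now apply Lemma~\ref{lem-int}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-onset}(i)]
  Take $\Lambda=L$. Then $\ell=\frac8{\pi e}(1-\frac1{2L})$, so
  $\sigma:=\max\{r,\diam\Omega\}<\ell$. For $M=\OM$, \eqref{flat} and
  Proposition~\ref{prp-low} give $E_\eps[M]\ge X\ln(\ell/\sigma)\ge0$. If
  $E_\eps[M]=0$, then $X=0$, so $u$ is constant and $N[u]=0$. Then \eqref{flat}
  forces $I[M]=0$, that is, $M=\pm M_0$. Conversely, $E_\eps[\pm M_0]=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bv}(i), (ii) and of the lower bound in
  Theorem~\ref{thm-onset}(ii)]
  Take $\Lambda=L/(1+\eta)$. As $\eps\to0$ we have $0\le L-\Lambda\le8q/L\to0$,
  and so $\pi e/\ell\to\pi^2e^2/8<10$. Let $\eps$ be so small, in terms of $Q$,
  that $\pi e/\ell\le10$, $\Lambda>1$, $\eta\le\frac12$ and $\omega\le1$.
  Proposition~\ref{prp-low} with $\sigma=\pi|\Omega|/X$ gives
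  \[
    \Lambda I[M]-N[u]\ \ge\ X\ln\frac{\ell X}{\pi e|\Omega|}\ \ge\
    X\ln\frac X{10|\Omega|}\ \ge\ -\frac{10}e|\Omega| .
  \]
  This also holds for $X=0$, since then $N[u]=0$. Multiplying by $1+\eta$ and
  using \eqref{red}, we get
  \[
    E_\eps[M]\ \ge\ X\ln\frac X{10|\Omega|}-\eta\Big(\frac{10}e|\Omega|+W[1]\Big).
  \]
  As $\eta=8q/L^2$, the bound for $W[1]$ in Lemma~\ref{lem-stray} yields
  \eqref{bv}.

  If $L\ge C(1+|\partial\Omega|/|\Omega|)$, the last term in \eqref{bv} is at
  most $|\Omega|$. Then
  \[
    E_\eps[M]\ \ge\ -\Big(\frac{10}e+1\Big)|\Omega|\ \ge\ -\frac{\pi^2e}4|\Omega| ,
  \]
  which is the lower bound in Theorem~\ref{thm-onset}(ii).

  Finally, suppose that the last term in \eqref{bv} is at most $\alpha|\Omega|/2$
  and that $E_\eps[M]<-\alpha|\Omega|$. Then $z:=X/|\Omega|$ satisfies
  $z\ln(z/10)<-\alpha/2$, which confines $z$ to an interval $[c_\alpha,10]$ with
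  $c_\alpha>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-bv}(iii)]
  By \eqref{bv}, the functions $u_\eps:=(\overline{M_\eps})_3$ are bounded in
  $BV(\Omega)$. So a subsequence converges in $L^1(\Omega)$ to some
  $u\in BV(\Omega)$. Lemma~\ref{lem-int} with $r=\eps$ and $\sigma=1$ gives
  $N[u_\eps]\le\frac\pi8\eps A+O(L)$. Inserting this into \eqref{red}, we obtain
  $\frac L{2\eps}K+\|U\|^2=O(L)$ for small $\eps$. Hence both $K$ and
  $\frac1\omega\int_T|U|^2=\frac\omega\pi\|U\|^2$ are $O(\eps)$. This means that
  $M_\eps-u_\eps e_3=(M_\eps',U_3)\to0$ in $L^2(\Omega_1)$. Thus $M_\eps\to ue_3$
  in $L^1(\Omega_1)$ along the subsequence, and $|u|=1$.
\end{proof}

The next two remarks concern the formulation of the theorems and are not used in
the proofs.

\begin{remark}[Dependence of $\eps_0$ on $\Omega$]\label{rem-flower}\upshape
  The uniform state is not a critical point of the energy, because its stray
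  field has a horizontal component. This is the origin of the well-known flower
  state \cite{HS}. To see it, let $Z:=B_1\times(0,1)$ and
  $\nabla\varphi:=P(e_3\chi_Z)$. The function $\varphi$ is harmonic in the slab
  $\R^2\times(0,1)$. If $\nabla'\varphi$ vanished in $Z$, it would vanish in the
  whole slab, and $\nabla\varphi\in L^2$ would force $\nabla\varphi=0$ there.
  This contradicts $\int_Z\partial_3\varphi=\int_{\R^3}|\nabla\varphi|^2>0$. So
  there is $V\in C^\infty(\overline Z;\R^2)$ with
  $\int_ZV\cdot\nabla'\varphi=-1$.

  Now let $\Omega=B_\omega$, so that $T=\omega Z$, and set
  \[
    M(\omega y):=\Big(\lambda V(y),\sqrt{1-\lambda^2|V(y)|^2}\Big)
  \]
  for small $\lambda>0$. By \eqref{E},
  $E_\eps[M]\le\pi\omega(-2\lambda+CL^2\lambda^2)$. The choice
  $\lambda=\delta/L^2$ with small $\delta=\delta(Q)$ gives
  $E_\eps[M]/|\Omega|\le-\delta/(\omega L^2)$, which tends to $-\infty$ as
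  $\eps\to0$. Hence no bound $E_\eps\ge-C|\Omega|$ holds with an $\eps_0$ that is
  uniform over all convex sets.
\end{remark}

\begin{remark}[Comparison with {\cite[Theorem 1.2]{BK}}]\label{rem-bv}\upshape
  Part (i) of that theorem is printed as
  \[
    X\Big|\ln\frac X{\pi^2e^2|\Omega|}\Big|\le E_\eps[\OM]+\frac{\pi^2e}4|\Omega| .
  \]
  This fails for $M=(\cos2\pi x_3,\sin2\pi x_3,0)$ on $\Omega_1$, since $\OM=0$
  and $E_\eps[0]=W[1]-\pi|\Omega|/\omega\to-\infty$. With $E_\eps[M]$ on the
  right, it follows from \eqref{bv} in the range $X\ge\pi^2e^2|\Omega|$, where it
  bounds $X$ from above. For smaller $X$, \eqref{bv} gives it with $21$ in place
  of $\pi^2e/4$, because $z\ln(10\pi^2e^2/z^2)\le2\pi\sqrt{10}<20$. We do not
  claim the smaller constant in that range.

  In part (ii), the smallness of $\eps$ has to depend on $\alpha$. Indeed, fix
  $\Omega$ and $\eps$ and repeat the construction of Remark~\ref{rem-flower} on
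  $T$. We may take $V=f(x_3)\nu(x)$ with smooth $f$ and $\nu$ and $|\nu|=1$,
  since such fields span a dense subspace of $L^2(T;\R^2)$. For small $\lambda$
  this gives $E_\eps[M]<0$, while $\OM_3$ is constant and so $X[M]=0$.
\end{remark}

\section{Proof of upper bound}\label{sec-up}

In this section we assume $L\ge\max\{1,2\pi q\}$, so that $\omega\le\eps$. We use
a variant of Modica's transition profile \cite{Mo}. Let $\theta$ solve
\[
  \eps\theta'=\cos\theta+\frac1L,\qquad\theta(0)=0,
\]
until it reaches $\pm\frac\pi2$ at the points $\pm w$, and continue it by these
constants. Then $\theta$ is odd and Lipschitz, and $w\le\frac\pi2\eps L<1$. Since
$\cos\theta\le\eps\theta'$, we have
\begin{equation}\label{prof1}
  \int_\R\cos^2\theta\le\eps\int_\R\theta'\cos\theta=2\eps .
\end{equation}
Completing the square gives
\begin{equation}\label{prof2}
  \int_\R\Big(\frac\eps2\theta'^2+\frac{\cos^2\theta}{2\eps}\Big)
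  =\int_\R\theta'\cos\theta+\frac w{\eps L^2}\le2+\frac\pi{2L}.
\end{equation}
For $a\ge2$ we define a bubble of radius $a$ by
\[
  m(x):=\cos\theta(|x|-a)\,\frac{x^\perp}{|x|}+\sin\theta(|x|-a)\,e_3 .
\]
It equals $-e_3$ for $|x|\le a-1$ and $e_3$ for $|x|\ge a+1$, and
$\operatorname{div}m'=0$.

\begin{lemma}[Energy of a bubble]\label{lem-bubble}
  We have $\int_{\R^2}(1-m_3^2)\le4\pi a\eps$ and
  \begin{gather}
    L\int_{\R^2}\Big(\frac\eps2|\nabla m|^2+\frac1{2\eps}|m'|^2\Big)
    \ \le\ 4\pi aL+C_0a,\label{loc}\\
    \frac18\iint_{B_{3a}\times B_{3a}}k(x-y)(m_3(x)-m_3(y))^2
    \ \ge\ 4\pi a(L+\ln a)-C_0a .\label{nonloc}
  \end{gather}
\end{lemma}

\begin{proof}
  If $f$ is even and supported in $[-1,1]$, then
  $\int_{\R^2}f(|x|-a)\,dx=2\pi a\int_\R f$. Moreover,
  $|\nabla m|^2=\theta'^2+|x|^{-2}\cos^2\theta\le\theta'^2+\cos^2\theta$. So the
  first two estimates follow from \eqref{prof1} and \eqref{prof2}.

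  For \eqref{nonloc} we compare $m_3$ with $u_0(x):=\sign(|x|-a)$. Since
  $|m_3-u_0|=1-|m_3|\le1-m_3^2$, we have $\int|m_3-u_0|\le4\pi a\eps$. Let
  $0<|h|\le a$. A line parallel to $h$ at distance at most $a-|h|/2$ from the
  origin meets $B_a$ in a chord of length at least $|h|$. It therefore meets
  $B_a\triangle(B_a-h)$ in a set of length $2|h|$, and hence
  \[
    |B_a\triangle(B_a-h)|\ge2|h|(2a-|h|).
  \]
  Using $|\beta^2-\gamma^2|\le4|\beta-\gamma|$ for $|\beta|,|\gamma|\le2$, we
  conclude that
  \begin{align*}
    D(h):=\int_{B_{2a}}(m_3(x+h)-m_3(x))^2\,dx
    &\ge4|B_a\triangle(B_a-h)|-8\int|m_3-u_0|\\
    &\ge16a|h|-8|h|^2-32\pi a\eps .
  \end{align*}
  By \eqref{k} and $\omega\le\eps$, we have
  $|h|^{-3}-\frac32\eps^2|h|^{-5}\le k(h)\le|h|^{-3}$. The left side of
  \eqref{nonloc} is thus at least
  \begin{align*}
    \frac18\int_{\eps<|h|<a}k(h)D(h)\,dh
    &\ge\frac\pi4\int_\eps^a\Big(\frac{16a}\rho-\frac{24a\eps^2}{\rho^3}-8
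    -\frac{32\pi a\eps}{\rho^2}\Big)d\rho\\
    &\ge4\pi a\ln\frac a\eps-C_0a .\qedhere
  \end{align*}
\end{proof}

\begin{proposition}[Upper bound]\label{prp-up}
  There are universal constants $c,R>0$ such that, for $L\ge\max\{1,2\pi q\}$,
  some $M\in\cA$ satisfies $E_\eps[M]\le-c|\Omega^{(R)}|$.
\end{proposition}

\begin{proof}
  Let $R:=3a$, and let $\{x_1,\dots,x_n\}$ be a maximal subset of $\Omega^{(R)}$
  with mutual distances at least $6a$; we allow $n=0$. The discs $B_{3a}(x_i)$
  are disjoint and lie in $\Omega$. By maximality the discs $B_{6a}(x_i)$ cover
  $\Omega^{(R)}$, so $36\pi a^2n\ge|\Omega^{(R)}|$.

  Set $M:=m(\cdot-x_i)$ in $B_{3a}(x_i)$ and $M:=e_3$ in the rest of $\Omega$,
  independently of $x_3$. The field $M'$ is tangent to the top and bottom faces,
  vanishes near the edge, and is divergence free. Hence $PM'=0$, and \eqref{flat}
  and \eqref{split} give
  \begin{align*}
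    E_\eps[M]&=L\,I[M]-\frac18\iint_{\Omega\times\Omega}k(x-y)(M_3(x)-M_3(y))^2\\
    &\quad+\frac14\iint_{\Omega\times\Omega^c}k(x-y)(1-M_3(x)^2).
  \end{align*}
  The support of $1-M_3^2$ in $\Omega$ has distance at least $1$ from $\Omega^c$,
  so the last term is at most $C_0na\eps$. In the middle term we keep only the
  disjoint sets $B_{3a}(x_i)\times B_{3a}(x_i)$. By Lemma~\ref{lem-bubble} the
  contributions $4\pi aL$ cancel, and
  \[
    E_\eps[M]\le na\,(C_0-4\pi\ln a).
  \]
  We now fix $a\ge2$ with $4\pi\ln a\ge C_0+1$. Then
  $E_\eps[M]\le-na\le-|\Omega^{(R)}|/(36\pi a)$.
\end{proof}

This completes the proof of Theorem~\ref{thm-onset}.

\end{document}
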